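\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\lcm}{lcm}

\title[Centralizers and closures of self-similar groups]{The centralizer and the maximal closure of a self-similar abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a non-trivial self-similar abelian subgroup of the automorphism group $\A_m$ of the $m$-ary tree, with $s$ orbits on the first level. Dantas, Santos and Sidki proved that the centralizer $A^*$ of its partial diagonal closure $\Delta(A)$ is a self-similar maximal abelian subgroup of $\A_m$. We determine the centralizer of $A$ itself, and show that it either equals $A^*$ or contains a copy of $\A_2$. We classify the groups $A^*$ up to isomorphism for every permutation-type. When $s\geq2$ they form finitely many isomorphism classes but continuum many conjugacy classes. The optimal bound for the exponent of the torsion subgroup of $A$ is the product of the orbit lengths. We also remove the commutativity hypothesis: for any non-trivial self-similar group $G$, the centralizer of $\Delta(G)$ is, modulo its center, a Cartesian power of a finite group. Finally, we compute the centralizers of self-similar cyclic groups in all degrees.
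\end{abstract}

\maketitle

\section{Introduction}

This paper answers two questions about a self-similar abelian group of automorphisms of the $m$-ary tree: what its centralizer is, and which groups can arise as its maximal abelian closure.

Self-similar free abelian groups of finite rank on the binary tree were described by Nekrashevych and Sidki \cite{NS}. Berlatto and Sidki \cite{BeS} showed that the centralizer of a transitive recurrent abelian group is its topological closure. Brunner and Sidki \cite{BS} presented the diagonal-topological closure of a transitive self-similar abelian group as a module over power series in one variable, and classified these closures in prime degree. The closest work to ours is that of Dantas, Santos and Sidki \cite{DSS}, who allowed several orbits. To state their theorem we need some notation.

Let $Y=\{1,\dots,m\}$, let $\A_m$ be the automorphism group of the tree of words over $Y$, and write $C(G)$ for the centralizer in $\A_m$ of a subgroup $G$. Suppose that $G$ is self-similar, with orbits $O_1,\dots,O_s$ on $Y$ of lengths $m_1,\dots,m_s$. Let $P(G)$ and $P_i$ be the groups induced by $G$ on $Y$ and on $O_i$. The \emph{permutation-type} of $G$ is $(P_1,\dots,P_s)$. Put $I=\{1,\dots,s\}$ and let $\hat I$ be the tree of words over $I$. For $w=i_1\cdots i_n\in\hat I$, the set
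$$O_w=O_{i_1}\cdots O_{i_n}\subseteq Y^n$$
is $G$-invariant.

The \emph{partial diagonal monomorphism} $x_i$ sends $a\in\A_m$ to the element which fixes $Y$ and has state $a$ on $O_i$ and trivial states on $Y\setminus O_i$. These maps generate a monoid $\Delta$, and $\Delta(G)$ is the group generated by the images of $G$ under $\Delta$. If $g$ leaves each $O_i$ invariant, then $g_{[i]}$ acts as $g$ on the words beginning in $O_i$ and fixes all other words. Put $B(G)=G_{[1]}\times\cdots\times G_{[s]}$.

The main theorem of \cite{DSS} says that for a non-trivial self-similar abelian group $A$, the group
$$A^*=C(\Delta(A))$$
equals $\overline{\Delta(B(A))}$ and is a self-similar maximal abelian subgroup of $\A_m$, of the same permutation-type as $A$. Thus the groups $A^*$ are exactly the self-similar maximal abelian subgroups. Their isomorphism types are not determined in \cite{DSS}. For the larger group $C(A)$, that paper gives a factorization at the first level and calculations for multiple adding machines and for cyclic groups of degree $4$.

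We begin with $C(A)$. All vertices of $O_w$ have the same stabilizer $H_w$ in $A$, which can be read from the virtual endomorphisms of $A$; see \eqref{Hw}. Put
$$\nu_w=|O_w|/[A:H_w].$$
Define a labelled rooted tree $\LL(A)$ as follows. The root has type $\emptyset$. A vertex of type $w$ has label $H_w$ and, for each $i\in I$, has $\nu_{wi}/\nu_w$ children of type $wi$. Let $W(A)$ be the group of automorphisms of $\LL(A)$ which preserve labels; they need not preserve types. For any $G$, let $C_0(G)$ consist of the elements of $C(G)$ which leave every $G$-orbit of vertices invariant.

\begin{thmA}
Let $A\leqslant\A_m$ be a non-trivial self-similar abelian group.
\begin{enumerate}
\item[(i)] $C(A)=C_0(A)\rtimes W(A)$, and $C_0(A)$ is the inverse limit over $\LL(A)$ of the finite abelian groups $A/H_w$.
\item[(ii)] $A^*$ is normal in $C(A)$ if and only if $\nu_w=1$ for all $w$, and then
$$C(A)=A^*\rtimes W(A).$$
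This holds if $A$ is recurrent. In that case $W(A)\cong\cdots\wr S\wr S$, where $S\leqslant Sym(I)$ is the product of the symmetric groups on the blocks of a partition of $I$.
\item[(iii)] If $W(A)=1$ then $C(A)=A^*$. Otherwise $C(A)$ has a closed subgroup isomorphic to $\A_2$.
\end{enumerate}
\end{thmA}

Item (i) adapts the orbit trees which Gawron, Nekrashevych and Sushchansky \cite{GNS} used to study conjugacy; the other two items are particular to self-similar groups. The condition $W(A)=1$ is explicit for cyclic groups (Section 6). It cannot be replaced by a finite test in general, since it is undecidable for $A\cong\Z^6$ (Proposition \ref{undec}).

Next we classify the groups $A^*$. Fix transitive abelian groups $P_1,\dots,P_s$, not all trivial, and a prime $p$. Let $Q=Q_1\oplus\cdots\oplus Q_s$ be the Sylow $p$-subgroup of $P_1\oplus\cdots\oplus P_s$. A subgroup of $Q$ is \emph{graded} if it is the sum of its intersections with the $Q_i$. A \emph{flag} is a chain of graded subgroups
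$$0=F_0<F_1<\cdots<F_n\leqslant Q,\qquad n\geq0,\qquad pF_k\leqslant F_{k-1}.$$
Put $F_{n+1}=F_n$. Multiplication by $p$ induces graded linear maps
$$\mu_k:F_{k+1}/F_k\longrightarrow F_k/F_{k-1}\qquad(1\leq k\leq n).$$
For a graded linear map $\mu$ between finite $\F_p$-spaces, put
$$u_i=\dim(\ker\mu)_i,\qquad u=u_1+\cdots+u_s,\qquad t=\dim\coker\mu.$$
Call $\kappa\in\{0,1,2,\dots,\omega\}$ \emph{admissible} for $\mu$ in the following three cases:
\begin{enumerate}
\item[(a)] $\kappa=0$ and $u=t=0$;
\item[(b)] $0<\kappa<\omega$, $t>0$, $(s-1)\kappa=u-t$, and $\kappa\geq u_i$ for all $i$;
\item[(c)] $\kappa=\omega$, $t>0$, and either $s\geq2$ or $u<t$.
\end{enumerate}
All powers of groups below are Cartesian.

\begin{thmB}
Up to isomorphism of profinite groups, the Sylow $p$-subgroups of the groups $A^*$ of permutation-type $(P_1,\dots,P_s)$ are exactly the groups
$$\Z_p^{\,\kappa}\times\prod_{k=1}^n(\Z/p^k)^{\kappa_k}$$
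for which there is a flag $F_0<\cdots<F_n$ such that
\begin{enumerate}
\item[(i)] $\kappa_k$ is admissible for $\mu_k$, for $1\leq k\leq n$;
\item[(ii)] if $F_n=Q$, then $\kappa=0$;
\item[(iii)] if $F_n\neq Q$, then $\kappa=\omega$ when $s\geq2$, and $d(Q/F_n)\leq\kappa<\omega$ when $s=1$.
\end{enumerate}
Here $d$ is the minimal number of generators. The Sylow subgroups for different primes can be prescribed independently.
\end{thmB}

\begin{corollary}\label{exp}
The exponent of the torsion subgroup of a self-similar abelian group divides $m_1m_2\cdots m_s$. For every abelian permutation-type, some self-similar abelian torsion group has exactly this exponent.\footnote{For transitive groups, \cite[Theorem 2(i)]{BS} states that the exponent of $P(A)$ is a bound. That statement needs correction. The elements $b=(1\,2)(3\,4)$ and $a=(e,e,b,b)(1\,3)(2\,4)$ of $\A_4$ commute, and $a^2=(b,b,b,b)$. So $A=\langle a,b\rangle$ is transitive, self-similar and abelian of exponent $4$, while $P(A)$ has exponent $2$.}
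\end{corollary}

That a self-similar abelian torsion group has finite exponent was shown in \cite{DSS}. To illustrate Theorem B, two orbits of length $2$ give exactly four groups $A^*$:
$$\Z_2^\omega,\qquad \Z_2^\omega\times(\Z/2)^\omega,\qquad(\Z/2)^\omega,\qquad(\Z/2)^\omega\times(\Z/4)^\omega.$$
Finite multiplicities also occur: $\Z/2\times(\Z/4)^\omega$ arises when $s=2$, $P_1\cong(\Z/2)^2$ and $P_2\cong\Z/2$.

For transitive groups of prime degree, \cite[Theorem 4]{BS} gives a countable list of the conjugacy classes of the groups $A^*$. No intransitive permutation-type has such a list.

\begin{thmC}
Let $s\geq2$. The groups $A^*$ of any given non-trivial abelian permutation-type $(P_1,\dots,P_s)$ form finitely many isomorphism classes and $2^{\aleph_0}$ conjugacy classes in $\A_m$.
\end{thmC}

Our last theorem extends the description of $C(\Delta(A))$ to groups which need not be abelian.

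\begin{thmD}
Let $G\leqslant\A_m$ be any non-trivial self-similar group.
\begin{enumerate}
\item[(i)] $K=C(\Delta(G))$ is the largest self-similar subgroup of $C(G)$ which leaves each $O_i$ invariant. It equals $\overline{\Delta(H)}$ for a finitely generated subgroup $H$, and
$$K/Z(K)\cong F^\omega,\qquad\text{where } F=P(K)/P(Z(K)).$$
\item[(ii)] Suppose $G$ is recurrent. Then $C_0(G)$ has a closed abelian normal subgroup with quotient of finite exponent. Either $C(G)=C_0(G)$, as happens when $G$ is transitive, or $C(G)$ contains a non-abelian free group.
\end{enumerate}
\end{thmD}

For $s=1$, the groups in Theorem D are profinite groups with a contracting open self-embedding, a class studied in \cite{GW,R}. Our argument does not use that theory.

\section{Preliminaries}

\subsection{Self-similar groups}
Groups act on the right, and $e$ is the identity. The \emph{state} $g_u$ of $g\in\A_m$ at a vertex $u$ is defined by $(uv)^g=u^gv^{g_u}$, so that $(gh)_u=g_uh_{u^g}$. A subgroup is \emph{self-similar} if it contains the states of its elements. We write $Fix_G(u)$ for the stabilizer of a vertex and $Stab_G(n)$ for the pointwise stabilizer of $Y^n$. The level stabilizers define the profinite topology of $\A_m$.

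A self-similar group $G$ is \emph{recurrent} if $g\mapsto g_y$ maps $Fix_G(y)$ onto $G$ for every $y\in Y$; transitivity is not required. By induction on $|w|$, the orbits of a recurrent group are exactly the sets $O_w$. For every self-similar $G$, the group $\Delta(G)$ is self-similar and recurrent, and has the same orbits on $Y$ as $G$.

For non-empty $\Omega\subseteq Y^n$, let $a^{\delta_\Omega}$ be the element of $Stab_{\A_m}(n)$ with state $a$ on $\Omega$ and trivial states on $Y^n\setminus\Omega$. We abbreviate $\delta_{O_w}$ to $\delta_w$. Then
$$x_i=\delta_i,\qquad\delta_v\delta_w=\delta_{wv},\qquad\Delta=\{\delta_w\mid w\in\hat I\}.$$

\begin{lemma}\label{conj}
Let $a,g\in\A_m$ and $\emptyset\neq\Omega\subseteq Y^n$.
\begin{enumerate}
\item[(i)] The element $g^{-1}a^{\delta_\Omega}g$ fixes $Y^n$. It has state $g_u^{-1}ag_u$ at $u^g$ for $u\in\Omega$, and trivial states elsewhere on $Y^n$.
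\item[(ii)] If $a\neq e$, then $g$ commutes with $a^{\delta_\Omega}$ if and only if $\Omega^g=\Omega$ and $g_u$ commutes with $a$ for all $u\in\Omega$.
\item[(iii)] If a self-similar group $G$ leaves $\Omega$ invariant, then $C(G)^{\delta_\Omega}\leqslant C(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is the product rule for states, and it implies the other two.
\end{proof}

\begin{lemma}\label{rec}
Let $G$ be recurrent and $N=C_0(G)$. Then $N=B(N)$, and $N$ induces a semiregular group on each $O_i$. Moreover,
$$Stab_N(n)=\prod_{|w|=n}N^{\delta_w}$$
is a direct product of normal subgroups of $N$.
\end{lemma}

\begin{proof}
Commutation with $G$ can be checked separately on the words beginning in each $O_i$, so $N=B(N)$. Let $c\in N$ fix $y\in O_i$. For $g\in G$, the element $c$ fixes $y^g$, and $c_yg_y=g_yc_{y^g}$. Taking $g\in Fix_G(y)$ and using recurrence gives $c_y\in C(G)$. Taking arbitrary $g$ then gives $c_{y^g}=c_y$. Thus $c_{[i]}=c_y^{x_i}$, which proves semiregularity. As $c$ preserves every $O_{iw}$, we have $c_y\in N$.

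Together with Lemma \ref{conj}(iii), this proves the formula for $n=1$. The general case follows by induction. The factor $N^{\delta_w}$ consists of the elements of $Stab_N(n)$ with trivial states on $Y^n\setminus O_w$, so it is normal.
\end{proof}

The third item below is the main theorem of \cite{DSS}. We include its short deduction.

\begin{proposition}\label{K}
Let $G$ be a non-trivial self-similar group and $K=C(\Delta(G))$.
\begin{enumerate}
\item[(i)] $K$ is the largest self-similar subgroup of $C(G)$ leaving each $O_i$ invariant. Also $K=C_0(\Delta(G))$, so Lemma \ref{rec} applies to $K$.
\item[(ii)] If $H\leqslant K$ and $P(H)=P(K)$, then $K=\overline{\Delta(H)}$.
\item[(iii)] If $G=A$ is abelian, then $K=\overline{\Delta(B(A))}$ is maximal abelian and $P(K)=P_1\times\cdots\times P_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{conj}(ii), $k\in K$ if and only if $k$ preserves every $O_w$ and all states of $k$ centralize $G$. Both conditions pass to states. They also hold in any self-similar subgroup of $C(G)$ preserving each $O_i$.

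(ii) We have $K=H\,Stab_K(1)$. Lemma \ref{rec} therefore gives
$$Stab_K(n)\leqslant\Delta(H)\,Stab_K(n+1)$$
for all $n$, so $\Delta(H)$ is dense in the closed group $K$.

(iii) By (i), $A\leqslant K$, and hence $B(A)\leqslant K$. The semiregular group induced by $K$ on $O_i$ contains the transitive group $P_i$, so equals it. Thus (ii) applies to $H=B(A)$. Since $K$ centralizes $A$ and preserves each $O_i$, it centralizes $B(A)$. By Lemma \ref{conj}(iii) it centralizes $\Delta(B(A))$, so it is abelian. Finally, $\Delta(A)\leqslant K$ gives $C(K)\leqslant K$.
\end{proof}

\subsection{Self-similarity data}\label{data}
Let $A$ be self-similar and abelian. For $y\in O_i$, put $H_i=Fix_A(y)$ and define $f_i:H_i\to A$ by $h\mapsto h_y$. Neither depends on the choice of $y$, because $h_{y^a}=a_y^{-1}h_ya_y=h_y$. Hence every vertex of $O_w$ has stabilizer $H_w$, where
\begin{equation}\label{Hw}
H_\emptyset=A,\qquad H_{iw}=\{h\in H_i\mid h^{f_i}\in H_w\}.
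\end{equation}
For $w=i_1\cdots i_n$, put $f_w=f_{i_1}\cdots f_{i_n}:H_w\to A$. Then $H_{wv}$ is the preimage of $H_v$ under $f_w$.

Conversely, suppose we are given an abelian group $A$, subgroups $H_i$ of finite index and homomorphisms $f_i:H_i\to A$. Let $Y$ be the disjoint union of the sets $O_i=A/H_i$, and choose a representative $t_y$ of each coset $y$. The rule
$$(yu)^a=y'u^b,\qquad y'=ya,\qquad b=(t_y\,a\,t_{y'}^{-1})^{f_i}\qquad(y\in O_i)$$
defines a self-similar action with these data \cite{DSS1}. Its kernel is $\bigcap_wH_w$.

\section{The centralizer of a self-similar abelian group}

\subsection{Proof of Theorem A}

(i) The $A$-orbits of vertices form a rooted tree. Label an orbit $\Omega$ by the common stabilizer $H_\Omega$ of its vertices. If $\Omega\subseteq O_w$, then $H_\Omega=H_w$, and the set $\Omega O_i$ splits into
$$m_i[A:H_w]/[A:H_{wi}]=\nu_{wi}/\nu_w$$
orbits. So this tree is $\LL(A)$, and $\nu_w$ is the number of orbits in $O_w$. The action of $C(A)$ on the orbits gives a homomorphism $C(A)\to W(A)$ with kernel $C_0(A)$.

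The abelian group $A/H_\Omega$ is regular on $\Omega$, hence self-centralizing in $Sym(\Omega)$. An element of $C_0(A)$ is therefore given by a family of cosets $(a_\Omega H_\Omega)_\Omega$. Such a family defines a tree automorphism exactly when $a_{\Omega'}\in a_\Omega H_\Omega$ for every child $\Omega'$ of every $\Omega$. This is the stated inverse limit. In particular, $C_0(A)$ is abelian.

Choose $u_\Omega\in\Omega$, level by level, so that $u_{\Omega'}$ is a child of $u_\Omega$ whenever $\Omega'$ is a child of $\Omega$. For $\tau\in W(A)$, define
$$\hat\tau:(u_\Omega)^a\longmapsto(u_{\Omega^\tau})^a\qquad(a\in A).$$
Equality of labels makes this a well-defined bijection. It preserves edges by the choice of the $u_\Omega$, and it commutes with $A$. The map $\tau\mapsto\hat\tau$ is a continuous homomorphism splitting $C(A)\to W(A)$.

\medskip
(ii) If all $\nu_w$ equal $1$, the orbits of $A$ are the sets $O_w$, so $A^*\leqslant C_0(A)$. Since $C_0(A)$ is abelian and $A^*$ is maximal abelian, the two are equal.

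Suppose instead that $\nu_w>1$. The map $f_w$ embeds $H_w/H_{ww}$ in $A/H_w$, so $\nu_{ww}\geq\nu_w^2\geq4$. Choose an $A$-orbit $\Omega\subseteq O_{ww}$. As $A^*$ is transitive on $O_{ww}$, some $g\in A^*$ moves $\Omega$ to another $A$-orbit. Let $e\neq b\in A$ and put $c=b^{\delta_\Omega}\in C(A)$. The commutator $[c,g]$ fixes level $2|w|$. Its states are non-trivial on $\Omega\cup\Omega^g$ and trivial on the remaining $A$-orbits in $O_{ww}$. By Lemma \ref{rec}, it is not in $A^*$. Hence $A^*$ is not normal.

Now let $A$ be recurrent. Then all $\nu_w$ equal $1$, the tree $\LL(A)$ is $\hat I$, and each $f_w$ is onto. Consequently $H_{wv}=H_{wv'}$ if and only if $H_v=H_{v'}$. So $v\mapsto wv$ identifies $W(A)$ with the automorphism group of the labelled subtree at $w$. Partition $I$ according to the isomorphism type of the labelled subtree at $i$, and let $S$ be the corresponding product of symmetric groups. Identifying the subtrees in each block with one of them gives $W(A)\cong W(A)\wr S$, compatibly with the levels of the trees. Iterate and pass to the inverse limit.

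\medskip
(iii) If $W(A)=1$, then $C=C(A)$ is abelian and contains $A^*$, so $C=A^*$.

Otherwise two distinct children $\Omega_1,\Omega_2$ of some vertex of $\LL(A)$ have isomorphic labelled subtrees. Let $n\geq1$ be their level. An involution of $W(A)$ interchanges them, and by (i) it lifts to an involution $z\in C$. Let $\sigma$ generate $Sym(2)$ and define
$$\psi:C\wr Sym(2)\to C,\qquad(c_1,c_2)\sigma^\epsilon\longmapsto c_1^{\delta_{\Omega_1}}\cdot z\,c_2^{\delta_{\Omega_1}}z\cdot z^\epsilon.$$
The values lie in $C$ by Lemma \ref{conj}(iii). The first two factors fix level $n$ and are supported below $\Omega_1$ and $\Omega_2$ respectively. Hence $\psi$ is a continuous monomorphism.

Let $\theta_0:\A_2\to C$ be trivial, and define homomorphisms $\theta_k$ by
$$\theta_{k+1}\big((g_1,g_2)\sigma^\epsilon\big)=\psi\big((\theta_k(g_1),\theta_k(g_2))\sigma^\epsilon\big).$$
By induction, $\theta_{k+1}$ and $\theta_k$ agree modulo $Stab_C(kn)$. They therefore converge uniformly to a continuous homomorphism $\theta$ satisfying the same recursion. An element of $\ker\theta$ fixes the first level and has both first-level states in $\ker\theta$. Thus $\ker\theta=1$. \qed

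\subsection{The equality $C(A)=A^*$ is undecidable}

\begin{proposition}\label{undec}
No algorithm decides, from the data of a faithful self-similar action of $A=\Z^6$, whether $C(A)=A^*$.
\end{proposition}

\begin{proof}
By Paterson \cite{P}, it is undecidable whether given $3\times3$ integer matrices $X_1,\dots,X_r$ have a product, with repetitions allowed, equal to zero. Put $V=\Z^3$, $A=V\oplus V$ and $I=\{1,\dots,r,\alpha,\beta\}$. Define
\begin{align*}
H_i&=(i+1)V\oplus V,& f_i&:((i+1)y,z)\mapsto(y,zX_i)\quad(1\leq i\leq r),\\
H_\alpha&=A,& f_\alpha&:(y,z)\mapsto(y,z),\\
H_\beta&=A,& f_\beta&:(y,z)\mapsto(y+z,z).
\end{align*}
We have $\bigcap_nH_{\alpha1^n}=\{y=0\}$ and $\bigcap_nH_{\beta1^n}=\{y+z=0\}$, so the action is faithful.

Let $X_\alpha=X_\beta$ be the identity, and let $X_w$ be the product of matrices along $w$. By induction, $f_w$ has image $V\oplus VX_w$. Hence $[H_w:H_{wi}]=m_i$ for all $w$ and $i$, and $\LL(A)=\hat I$. The only two letters with equal $m_i$ are $\alpha$ and $\beta$. So $W(A)\neq1$ if and only if, for some $w$, the labelled subtrees at $w\alpha$ and $w\beta$ are isomorphic.

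If $X_w=0$, then $f_{w\alpha}=f_{w\beta}$ and these subtrees are isomorphic. Conversely, an isomorphism must send $w\alpha1^n$ to $w\beta1^n$ for every $n$. Intersecting the labels shows that $\{y=0\}$ and $\{y+z=0\}$ have the same preimage under $f_w$. This forces $X_w=0$. Now apply Theorem A(iii).
\end{proof}

\section{The structure of $A^*$}

\subsection{Modules}
We extend the module method of \cite{BS} to several non-commuting variables. Notation in this section is additive.

By a \emph{module} we mean a profinite abelian group $M=M_1\oplus\cdots\oplus M_s$ with continuous homomorphisms $x_i:M\to M_i$, such that the subgroups
$$M^{(n)}=\sum_{|w|=n}M\delta_w$$
have zero intersection. As before, $\delta_{i_1\cdots i_n}=x_{i_n}\cdots x_{i_1}$. Elements of $M_i$ have \emph{degree} $i$. Morphisms are continuous, preserve degrees and commute with the $x_i$. Submodules are closed and graded. By compactness, every neighborhood of $0$ contains some $M^{(n)}$, so quotients of modules are modules.

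The \emph{top} of $M$ is the graded group
$$P(M)=M/M^{(1)}=\bigoplus_iM_i/Mx_i.$$
Taking tops commutes with taking cokernels. We call $M$ \emph{regular} if every $x_i$ is injective.

\begin{lemma}\label{nak}
Let $\phi:M\to M'$ be a morphism.
\begin{enumerate}
\item[(i)] A module with zero top is zero. If $\phi$ is onto on tops, it is onto.
\item[(ii)] If $M'$ is regular and $\phi$ is injective on tops, then $\phi$ is injective and $\coker\phi$ is regular.
\item[(iii)] If $N\leqslant M$ and $M/N$ is regular, then $P(N)\to P(M)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $M=M^{(1)}$, then $M=M^{(n)}$ for all $n$. For the second assertion, apply this to $\coker\phi$.

(ii) Suppose $a\phi=bx_i$. Injectivity on tops gives $a=\sum_ja_jx_j$. Comparing degrees and using regularity, we get $a_i\phi=b$ and $a_j\phi=0$ for $j\neq i$. So the cokernel is regular. The case $b=0$ shows that $\ker\phi$ has zero top.

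(iii) If $\sum_ia_ix_i\in N$, then each $a_ix_i$ is in $N$, and hence so is each $a_i$.
\end{proof}

\begin{proposition}\label{real}
Up to isomorphism of modules, the groups $A^*$ of permutation-type $(P_1,\dots,P_s)$ are exactly the regular modules with top $P_1\oplus\cdots\oplus P_s$.
\end{proposition}

\begin{proof}
By Lemma \ref{rec} and Proposition \ref{K}, $M=A^*$ is such a module, with $M_i=(A^*)_{[i]}$ and $M^{(n)}=Stab_{A^*}(n)$.

Conversely, given $M$, apply Subsection \ref{data} to
$$H_i=Mx_i\oplus\bigoplus_{j\neq i}M_j,$$
where $f_i$ sends $bx_i$ to $b$ and kills $M_j$ for $j\neq i$. Identify $M/H_i\cong P_i$ with $O_i$ through the regular action of $P_i$. Then $bx_i$ acts as the partial diagonal $b^{x_i}$, and the component of degree $i$ of $a$ acts as $a_{[i]}$. By induction, the stabilizer of level $n$ is $M^{(n)}$. This subgroup is closed of finite index, hence open. So the action is continuous and faithful. Its image $A$ is closed and satisfies $A=B(A)=\Delta(A)$, whence $A=A^*$.
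\end{proof}

A module is the product of its Sylow subgroups, which are submodules. We may therefore work with one prime $p$ at a time.

Let $R$ be $\Z_p$ or $\F_p$, and let $\B$ be a finite set whose elements $b$ have degrees $i(b)\in I$. The \emph{free module} $R\langle\B\rangle$ consists of all formal sums of monomials $b\delta_w$ with coefficients in $R$. A monomial ending in $x_i$ has degree $i$. This module is regular, with top $R^{\B}$. Any degree-preserving map from $\B$ to a pro-$p$ module (killed by $p$, if $R=\F_p$) extends to a unique morphism. By Lemma \ref{nak}, a regular module with finite top which is killed by $p$ is free over $\F_p$.

\begin{proposition}\label{pres}
Let $Q$ be a finite graded abelian $p$-group with homogeneous basis $\B$, and let $n_b$ be the order of $b\in\B$. The regular modules with top $Q$ are exactly the quotients of $\Z_p\langle\B\rangle$ by relations
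$$n_bb=q_bx_{i(b)}\qquad(b\in\B),$$
where the elements $q_b\in\Z_p\langle\B\rangle$ are arbitrary.
\end{proposition}

\begin{proof}
The endomorphism $\rho:b\mapsto n_bb-q_bx_{i(b)}$ is injective on tops. By Lemma \ref{nak}, it is injective and its cokernel is regular with top $Q$.

Conversely, let $M$ be regular with top $Q$. Its other Sylow subgroups have zero top, so $M$ is pro-$p$. Homogeneous lifts of $\B$ define a surjection $\Z_p\langle\B\rangle\to M$. The image of $n_bb$ lies in $Mx_{i(b)}$, so relations of the stated form hold. The induced map $\coker\rho\to M$ is bijective on tops, hence bijective.
\end{proof}

We will also use the following immediate fact. If $\rho$ is an injective endomorphism of $\Z_p\langle\B\rangle$, then
\begin{equation}\label{tf}
\coker\rho\text{ is torsion-free}\iff\rho\text{ is injective modulo }p.
\end{equation}

\subsection{Embeddings of free modules}
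The equation in condition (b) is a form of the Schreier formula for free algebras, due to Lewin \cite{L}. We need a graded version together with its converse.

\begin{lemma}\label{lift}
Let $L',L$ be free $\F_p$-modules with finite tops $V',V$, and let $\mu:V'\to V$ be graded linear. Then $\mu$ lifts to an injective morphism $L'\to L$ with cokernel isomorphic, as a profinite group, to $(\Z/p)^\kappa$ if and only if $\kappa$ is admissible for $\mu$.
\end{lemma}

\begin{proof}
Let $X$ be the cokernel of an injective lift. Apply the snake lemma to $0\to L\xrightarrow{x_i}L_i\to V_i\to0$ and the corresponding sequence for $L'$. We obtain exact sequences
$$0\longrightarrow(\ker\mu)_i\longrightarrow X\xrightarrow{\ x_i\ }X_i\longrightarrow(\coker\mu)_i\longrightarrow0.$$
By Lemma \ref{nak}(i), $X=0$ if and only if $t=0$, and in that case $u=0$. If $X$ has finite dimension $\kappa>0$, then $u_i\leq\kappa$, and summing dimensions over $i$ gives $u-s\kappa+\kappa-t=0$. If $X$ is infinite and $s=1$, then $L'$ has smaller rank than $L$ over the discrete valuation ring $\F_p[[x_1]]$, so $u<t$. Thus $\kappa$ is admissible.

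For the converse, write $\mu$ as the direct sum of a graded isomorphism and a zero map. The isomorphism lifts to an isomorphism, so we may assume $\mu=0$. Then $L'$ has $u_i$ basis elements of degree $i$, and $L$ has a basis $\B$ of size $t$. It is enough to find a set $S$ of monomials of $L$, disjoint from $\B$, such that:
\begin{itemize}
\item $S$ has $u_i$ elements of degree $i$, for each $i$;
\item no element of $S$ is an initial segment of another;
\item exactly $\kappa$ monomials have no initial segment in $S$.
\end{itemize}
Indeed, a degree-preserving bijection from the basis of $L'$ to $S$ then extends to a lift of $\mu$ which sends distinct monomials to distinct monomials and misses exactly $\kappa$ of them.

In case (a), take $S=\emptyset$. In case (b), choose a monomial in which each $x_i$ occurs $\kappa-u_i$ times. Let $U$ be the union of $\B$ with the set of initial segments of this monomial. Then
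$$|U|=t+\sum_i(\kappa-u_i)=t+s\kappa-u=\kappa.$$
Take $S=\big(\bigcup_iUx_i\big)\setminus U$. It has $\kappa-(\kappa-u_i)=u_i$ elements of degree $i$. As $U$ is closed under initial segments, the other two conditions hold.

In case (c) with $s\geq2$, fix $b\in\B$ and take
$$S=\{bx_1^{\,j}x_2x_i\mid i\in I,\ 1\leq j\leq u_i\}.$$
No monomial $bx_1^{\,j}$ has an initial segment in $S$. In case (c) with $s=1$, take the monomials $bx_1$ for $u$ of the $t>u$ elements $b\in\B$.
\end{proof}

\subsection{Proof of Theorem B}
By Proposition \ref{real}, we must find the underlying groups of the regular modules with top $Q$. Independence of the primes follows by taking direct sums.

\medskip\noindent\textbf{Step 1.} \emph{The conditions are necessary.}
Let $M$ be regular with top $Q$, and put $T_k=\{a\in M\mid p^ka=0\}$. Since the $x_i$ are injective, $M/T_k$ is regular. By Lemma \ref{nak}(iii), the tops $F_k=P(T_k)$ form an ascending chain of graded subgroups of $Q$, and $pF_k\leqslant F_{k-1}$.

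The module $L_k=T_k/T_{k-1}$ is regular, is killed by $p$, and has top $F_k/F_{k-1}$. So it is free over $\F_p$. Multiplication by $p$ embeds $L_{k+1}$ in $L_k$. Let $n\geq0$ be least with $F_{n+1}=F_n$. Then $L_{n+1}=0$, so all later $L_k$ vanish. Thus $T_n$ is the torsion subgroup of $M$, and $F_0<\cdots<F_n$ is a flag.

A torsion-free abelian pro-$p$ group is free abelian pro-$p$, and an abelian pro-$p$ group of finite exponent is a product of cyclic groups \cite[Section 4.3]{RZ}. As $M$ is countably based,
$$M\cong M/T_n\times T_n\cong\Z_p^{\,\kappa}\times\prod_{k=1}^n(\Z/p^k)^{\kappa_k}$$
with $\kappa,\kappa_k\leq\omega$. The cokernel of $L_{k+1}\to L_k$ is
\begin{equation}\label{ulm}
T_k/(T_{k-1}+pT_{k+1})\cong(\Z/p)^{\kappa_k}.
\end{equation}
Lemma \ref{lift} now gives condition (i).

The module $M'=M/T_n$ is regular with top $Q/F_n$, so $\kappa=0$ if and only if $F_n=Q$. Its open subgroup $(M')^{(1)}$ is isomorphic to $(M')^s$. Hence a non-zero $\kappa$ is infinite when $s\geq2$.

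Let $s=1$. Clearly $\kappa\geq d(Q/F_n)$. By the proof of Proposition \ref{pres} and by \eqref{tf}, $M'/pM'$ is the cokernel of an injective endomorphism of a free $\F_p[[x_1]]$-module of finite rank. It is therefore finite, and so is $\kappa$.

\medskip\noindent\textbf{Step 2.} \emph{The conditions are sufficient.}
Suppose a flag and values $\kappa,\kappa_1,\dots,\kappa_n$ satisfy the conditions. For $1\leq k\leq n$, choose a set $\B_k\subseteq F_k$ of homogeneous elements lifting a basis of $F_k/F_{k-1}$, and put $n_b=p$ for $b\in\B_k$. Choose also a homogeneous lift $\B_{n+1}$ of a basis of $Q/F_n$, and let $n_b>1$ be the order of $b\in\B_{n+1}$ modulo $F_n$. Put $\B=\bigcup_k\B_k$. Then $Q$ is presented by relations $n_bb=r_b$, where $r_b$ is an integer combination of elements of degree $i(b)$ from the sets preceding that of $b$.

We add to each relation a term $z_b\in\Z_p\langle\B\rangle x_{i(b)}$, as follows.
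\begin{itemize}
\item If $n\geq1$ and $b\in\B_1$, put $z_b=0$.
\item For $1\leq k<n$, Lemma \ref{lift} gives an injective lift
$$\tilde\mu_k:\F_p\langle\B_{k+1}\rangle\to\F_p\langle\B_k\rangle$$
of $\mu_k$ with cokernel $(\Z/p)^{\kappa_k}$. For $b\in\B_{k+1}$, choose $z_b\in\Z_p\langle\B_k\rangle x_{i(b)}$ reducing modulo $p$ to $b\tilde\mu_k-b\mu_k$.
\item For $b\in\B_{n+1}$, put $z_b=bx_{i(b)}^{\,j_b}$ with $j_b\geq1$. When $s=1$, choose the $j_b$ to have sum $\kappa$; this is possible since $|\B_{n+1}|=d(Q/F_n)$.
\end{itemize}
Let $M$ be the cokernel of the endomorphism $\rho:b\mapsto n_bb-r_b-z_b$ of $\Z_p\langle\B\rangle$. On tops, $\rho$ is triangular with non-zero diagonal and has cokernel $Q$. By Lemma \ref{nak}, $M$ is regular with top $Q$.

The map $\rho$ is block triangular. Its first $n$ diagonal blocks are multiplication by $p$. The last is $\rho':b\mapsto n_bb-bx_{i(b)}^{\,j_b}$. All these blocks are injective, so the snake lemma gives submodules $0=N_0\leqslant\cdots\leqslant N_n\leqslant M$ with
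$$N_k/N_{k-1}=\F_p\langle\B_k\rangle,\qquad M/N_n=\coker\rho'.$$
Modulo $p$, the map $\rho'$ is the injection $b\mapsto-bx_{i(b)}^{\,j_b}$. By \eqref{tf}, $M/N_n$ is torsion-free. When $s=1$, reduction modulo $p$ shows that its rank is $\sum j_b=\kappa$. When $s\geq2$, its rank is $\kappa$ by Step 1.

For $k<n$, multiplication by $p$ from $N_{k+1}/N_k$ to $N_k/N_{k-1}$ is the injection $\tilde\mu_k$. So the elements of $N_k\setminus N_{k-1}$ have order exactly $p^k$, and $N_k=T_k$ for $k\leq n$. By \eqref{ulm}, the multiplicity of $\Z/p^k$ in $M$ is $\kappa_k$ for $k<n$. If $n\geq1$, the multiplicity of $\Z/p^n$ is $\omega$, which is the only admissible value for $\mu_n$. \qed

\begin{proof}[Proof of Corollary \ref{exp}]
We may assume $A\neq1$. A flag has $p^n\leq|Q|$, and $A\leqslant A^*$; this gives the bound. For equality, take for each $p$ a flag which is a composition series of $Q$. Each $\mu_k$ with $k<n$ maps between one-dimensional spaces. If it is bijective, $0$ is admissible. If not, $1$ is admissible when $s=1$, and $\omega$ when $s\geq2$. Apply Theorem B with $\kappa_n=\omega$ and $\kappa=0$.
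\end{proof}

\subsection{Proof of Theorem C}
There are finitely many relevant primes and flags. When $s\geq2$, each $\mu_k$ has at most two admissible values, and the flag determines $\kappa$. So there are finitely many isomorphism classes. Since $\A_m$ has at most $2^{\aleph_0}$ closed subgroups, it remains to construct that many conjugacy classes.

We may assume that $p$ divides $m_1$. In the notation of Proposition \ref{pres}, fix $c\in\B$ of degree $1$. For a set $J$ of positive integers, impose the relations
$$n_cc=\sum_{j\in J}cx_2^{\,j}x_1,\qquad n_bb=0\quad(b\neq c).$$
Choose any regular modules with the required tops at the other primes. Proposition \ref{real} gives a group $A_J=A_J^*$ of the given permutation-type, whose orbits are the sets $O_w$.

For $w=i_1\cdots i_n$, let $G_w$ be the Sylow $p$-subgroup of the group induced by $A_J$ on $O_w$, and put $Q_w=Q_{i_1}\oplus\cdots\oplus Q_{i_n}$. The induced group is regular, so $|G_w|=|Q_w|$. A monomial $b\delta_v$ acts trivially on $O_w$ unless $v\,i(b)$ is an initial segment of $w$. The remaining $d(Q_w)$ monomials generate $G_w$. They satisfy
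$$n_cc\delta_v=\sum_{j\in J}c\delta_{v12^j},\qquad n_bb\delta_v=0\quad(b\neq c),$$
where the term for $j$ is kept only if $v12^j1$ is an initial segment of $w$. These triangular relations define a group of order $|Q_w|$, so they present $G_w$.

If $w$ contains no factor $12^j1$ with $j\in J$, then $G_w\cong Q_w$. Otherwise one generator lies in $pG_w$, and $d(G_w)<d(Q_w)$. Now $Q_w$ is isomorphic to the direct sum of the kernels of the successive maps
$$G_{i_1\cdots i_n}\to G_{i_1\cdots i_{n-1}}\to\cdots\to G_\emptyset.$$
Thus the property $G_w\cong Q_w$ of an orbit is preserved by conjugation in $\A_m$. It follows that the conjugacy class of $A_J$ determines, for each $n$, the number of words of length $n$ which avoid all $12^j1$ with $j\in J$.

Let $J\neq J'$, and let $j$ be the least element of their symmetric difference. At length $j+2$, the two sets of avoiding words differ by the single word $12^j1$. Hence $A_J$ and $A_{J'}$ are not conjugate. \qed

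\section{Non-abelian self-similar groups}

\subsection{Proof of Theorem D(i)}
In view of Proposition \ref{K}, only the central quotient remains to be found. Put $Z=Z(K)$. An element of $Z$ commutes with every $K^{\delta_w}$, so its states lie in $Z$ by Lemma \ref{conj}(ii). By Lemma \ref{conj}(iii), $Z$ is also $\Delta$-invariant.

Let $k,h\in K$. By Lemma \ref{rec}, the conjugate of $h^{\delta_w}$ by $k$ lies in $K^{\delta_w}$. So $k_u^{-1}hk_u$ does not depend on $u\in O_w$. As $h$ is arbitrary, neither does the coset $k_uZ$. Let $\phi_w(k)$ be its image in
$$K/Z\,Stab_K(1)\cong F.$$
The product rule for states shows that $\phi_w$ is a continuous homomorphism. Put $\phi=(\phi_w)_w:K\to F^{\hat I}$.

If $|w|\leq|v|$, then $\phi_w(h^{\delta_v})$ is the image of $h$ when $w=v$ and is trivial otherwise. Working level by level, we can therefore prescribe any finite set of coordinates of $\phi(k)$. By compactness, $\phi$ is onto.

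Since $Z$ is self-similar, $Z\leqslant\ker\phi$. Conversely, let
$$k=\prod_{|w|=n}h_w^{\delta_w}\in\ker\phi\cap Stab_K(n).$$
Then each $h_w$ lies in $Z\,Stab_K(1)$. As $Z$ is $\Delta$-invariant,
$$k\in Z\,\big(\ker\phi\cap Stab_K(n+1)\big).$$
By induction, $\ker\phi\leqslant\bigcap_nZ\,Stab_K(n)=Z$. \qed

\medskip
The group $F$ can be non-trivial. Let a finite group $G$ act on the first letter by its right regular representation. Then Proposition \ref{K}(ii) applies with $H$ the left regular representation. It gives $K\cong G^\omega$ and $F\cong G/Z(G)$.

\subsection{Proof of Theorem D(ii)}
Put $N=C_0(G)$, $N_n=Stab_N(n)$ and $E=C_N(N_1)$. The closed subgroups $C_N(N_1/N_{1+r})$ decrease with $r$ and have intersection $E$. Since $EN_1$ is open, compactness gives an $r\geq1$ with
\begin{equation}\label{E}
C_N(N_1/N_{1+r})\leqslant EN_1.
\end{equation}
Let $R_n$ consist of the elements of $N_n$ which centralize $N_k/N_{k+r}$ for all $k>n$. By Lemma \ref{rec}, $N_k/N_{k+r}$ is a direct product of $N$-invariant copies of the finite group $N/N_r$. So $R_0$ is closed and normal, and the exponent of $N/R_0$ divides $|Aut(N/N_r)|$.

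We claim that $R_0\leqslant D=\overline{\Delta(E)}$. Let $g=\prod_{|w|=n}h_w^{\delta_w}\in R_n$. Since $g$ centralizes $N_{n+1}/N_{n+1+r}$, each $h_w$ centralizes $N_1/N_{1+r}$. By \eqref{E}, we may choose $a_w\in E\cap h_wN_1$. The element $a=\prod_wa_w^{\delta_w}$ centralizes $N_{n+1}=\prod_wN_1^{\delta_w}$, so $a^{-1}g\in R_{n+1}$. Thus $R_n\subseteq\Delta(E)R_{n+1}$ for all $n$, which proves the claim.

For $v\neq w$, the groups $E^{\delta_v}$ and $E^{\delta_w}$ commute. Indeed, they have disjoint supports if $|v|=|w|$, and $E^{\delta_v}$ centralizes $N_{|v|+1}\geqslant E^{\delta_w}$ if $|v|<|w|$. Moreover, $E\cap N_1$ is central in $E$ and contains the $|N/N_1|$-th power of every element of $E$. Hence $D/Z(D)$ has finite exponent, and so does $R_0/Z(R_0)$. Therefore $Z(R_0)$ is a closed abelian normal subgroup of $N$ with quotient of finite exponent.

If $G$ is transitive, its orbits are the levels, and $C(G)=N$. Suppose now that $W=C(G)/N$ is non-trivial. This compact group acts faithfully on the tree $\hat I$ of $G$-orbits. We use the following theorem of Ab\'ert \cite{Ab}. Let a compact group act on a non-empty set with closed point stabilizers, so that the pointwise stabilizer of each finite subset fixes no point outside it. Then the group contains a free group of rank $2$.

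Let $X$ be the set of infinite words $\xi$ over $I$ with this property: for each initial segment $v$ of $\xi$, some element of $W$ moves $\xi$ and fixes all words not beginning with $v$. The set $X$ is $W$-invariant and point stabilizers are closed. Taking $v$ long enough shows that the stabilizer of a finite subset of $X$ fixes no other point of $X$. Finally, let $c\in C(G)$ move the orbit $O_w$. The elements $c^{\delta_{w^k}}$ of $C(G)$ show that $www\cdots\in X$. So $W$ contains a free group of rank $2$, and this lifts to $C(G)$. \qed

\section{Self-similar cyclic groups}

We make Theorem A explicit for cyclic groups of any degree. Degree $4$ was considered in \cite[Section 5]{DSS}.

Let $A=\langle a\rangle\neq1$ be self-similar. The first-level states of $a$ are powers of $a$. Let $j_i$ be the sum of their exponents over $O_i$, so that $a^{m_i}$ has state $a^{j_i}$ on $O_i$. Write $v_p$ for the $p$-adic valuation, and define a supernatural number $o$ by
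$$v_p(o)=\begin{cases}\infty&\text{if }v_p(j_i)<v_p(m_i)\text{ for some }i,\\ \max_iv_p(m_i)&\text{otherwise.}\end{cases}$$
For an integer $k$, put
$$d_i=\gcd(k,m_i),\qquad\ell_i=m_i/d_i,\qquad k_i=j_ik/d_i.$$
Let $\pi_k$ be the partition of $I$ according to the value of the pair $(\ell_i,\gcd(k_i,o))$, where $\gcd(0,o)=o$. For a block $J$, let $k_J$ be any one of the $k_i$ with $i\in J$. Let $W_k$ be the automorphism group of the tree of orbits of $\langle a^k\rangle$, labelled by their lengths.

\begin{proposition}
With this notation, $C(A)=C_0(A)\rtimes W_1$, and $W_1$ is the iterated wreath product determined level by level by
$$W_k\cong\prod_{J\in\pi_k}W_{k_J}\wr Sym\Big(\sum_{i\in J}d_i\Big).$$
Moreover, $C(A)=A^*$ if and only if $m_1,\dots,m_s$ are distinct and every $j_i$ is prime to $m_1\cdots m_s$.
\end{proposition}

\begin{proof}
A subgroup of finite index in a cyclic group is determined by its index. So $W(A)=W_1$, and Theorem A(i) applies.

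Let $o_n$ be the order of $a$ on level $n$. Then
$$o_0=1,\qquad o_{n+1}=\lcm_i\big(m_io_n/\gcd(o_n,j_i)\big).$$
If $v_p(j_i)<v_p(m_i)$ for some $i$, then $v_p(o_n)$ is strictly increasing. Otherwise it equals $\max_iv_p(m_i)$ for all $n\geq1$. Hence $o=\lcm_no_n$.

The orbit lengths of $a^k$ on level $n$ determine its order there, and hence $\gcd(k,o_n)$. Conversely, this number determines the group induced by $\langle a^k\rangle$ on that level. So the labelled orbit trees of $a^k$ and $a^{k'}$ are isomorphic exactly when $\gcd(k,o)=\gcd(k',o)$.

The element $a^k$ has $d_i$ cycles of length $\ell_i$ on $O_i$, and its $\ell_i$-th power has state $a^{k_i}$ there. The subtree at such a cycle is therefore the orbit tree of $a^{k_i}$, with all lengths multiplied by $\ell_i$. Collecting isomorphic subtrees gives the recursion.

If $W_1=1$, then each $W_{j_i}$ is trivial, which forces $\gcd(j_i,m_l)=1$ for all $i,l$. Under this coprimality condition, every $k$ reached from $1$ in the recursion is prime to $o$. Then all $d_i$ equal $1$, and $\pi_k$ partitions $I$ by orbit length. So $W_1=1$ exactly when the lengths are distinct. Theorem A(iii) completes the proof.
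\end{proof}

For example, let $a=(e,a,e,a^2)(1\,2)(3\,4)$. Here $o=2^\infty$, and
$$W_1\cong W_1\times W_2,\qquad W_{2^n}\cong\big(W_{2^{n-1}}\wr Sym(2)\big)\times\big(W_{2^n}\wr Sym(2)\big)$$
for $n\geq1$. An intransitive self-similar cyclic group of degree $4$ has abelian centralizer exactly when its orbit lengths are $3$ and $1$ and $3\nmid j_1j_2$.

\end{document}
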